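\documentclass[prb,twocolumn,amsmath,amssymb,floatfix]{revtex4}

\newcommand{\Ot}{\widetilde O}
\newcommand{\PV}{{\rm P}\!\!\int}

\begin{document}

\title{Second-order high-density expansion of the quasiparticle effective
mass of the two-dimensional homogeneous electron gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Numerical estimates of the quasiparticle effective mass $m^\ast$ of the
two-dimensional homogeneous electron gas disagree with one another, and its
exact high-density expansion has been known only to first order in the density
parameter $r_s$. In this work we derive the complete second order, directly in
the thermodynamic limit and with all vertex corrections of that order. The
coefficients of $r_s^2\ln r_s$ and $r_s^2$ are obtained in closed form for any
spin polarization and any number of valleys. The term $r_s^2\ln^2r_s$
predicted by the $GW$ approximation is absent from $m^\ast$. The calculation
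is checked against the known second-order energy and the forward-scattering
sum rule.
\end{abstract}

\maketitle

\section{Introduction}

The two-dimensional (2D) homogeneous electron gas (HEG) is the standard model
of the carriers in quantum wells and inversion layers. In its fluid phase it
is described by Fermi liquid theory,\cite{agd,giuliani} whose central
parameter is the quasiparticle effective mass $m^\ast$. Experiments show that
this mass depends on both the density and the spin
polarization.\cite{tan,padmanabhan}

Drummond and Needs\cite{dn} calculated $m^\ast$ at $r_s=1$, 5, and 10 by
diffusion quantum Monte Carlo (DMC), fitting the energy band of a finite cell
and extrapolating in the electron number $N$. Other quantum Monte Carlo (QMC)
studies\cite{kwon,holzmann,xie,azadi} use different wave functions, estimators,
and extrapolations, and no consensus has emerged. Exact results for the
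infinite system are therefore useful. The best one known to us is the 2D
analog of Gell-Mann's formula.\cite{gellmann} It goes back to
Janak,\cite{janak} and for the paramagnetic HEG it reads\cite{saraga}
\begin{equation}
m^\ast\simeq1+\frac{r_s}{\sqrt2\,\pi}\left(\ln\frac{r_s}{2\sqrt2}+2\right).
\label{eq:janak}
\end{equation}
Only statically screened exchange enters Eq.~(\ref{eq:janak}).

In this work we obtain the whole of the next order. The result for general
polarization is Eq.~(\ref{eq:main}), and its paramagnetic and ferromagnetic
cases are Eqs.~(\ref{eq:para}) and (\ref{eq:ferro}). The derivation is
diagrammatic, in the manner of Ref.~\onlinecite{gellmann}. We assume a normal
Fermi liquid and estimate the omitted diagrams by power counting; we do not
claim a mathematically rigorous bound on the remainder. The result is
asymptotic, and does not replace simulation at $r_s\gtrsim1$.

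Section~\ref{sec:landau} expresses $m^\ast$ through the Landau interaction
function. Section~\ref{sec:diagrams} identifies the diagrams that contribute.
They are evaluated, checked, and compared with earlier work in
Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} concludes. We start
from Hartree atomic units.

\section{Landau energy functional \label{sec:landau}}

\subsection{Spin polarization and notation}

Let there be $g$ occupied species (spins or valleys), all of unit bare mass,
with Fermi wavevectors $k_j$. For spin polarization $|\zeta|<1$ we have $g=2$
and $k_{\uparrow,\downarrow}=\sqrt{2(1\pm\zeta)}/r_s$. For the ferromagnetic
HEG we have $g=1$ and $k_\uparrow=2/r_s$.

We calculate the mass of species $i$, measuring wavevectors in units of $k_i$
and energies in units of $k_i^2$. Define
\begin{gather}
\alpha=\frac1{k_i},\qquad \bar\alpha=\frac1g\sum_j\frac1{k_j},\qquad
\rho_j=\frac{k_j}{k_i},\nonumber\\
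\kappa=g\alpha,\qquad L=\ln(4/\kappa).
\end{gather}
The Coulomb interaction is then $2\pi\alpha/q$, and $\kappa$ is the
Thomas-Fermi wavevector. We let $\alpha\to0$ at fixed $g$ and $\rho_j$. The
symbol $\Ot(x)$ means $O(x)$ up to a power of $L$.

\subsection{Effective mass and interaction function}

Let $f_{ij}(\theta)$ be the second derivative of the energy with respect to
the occupation numbers of ${\bf k}$ and ${\bf k}'$, which lie on Fermi circles
$i$ and $j$ at relative angle $\theta$. Galilean invariance
gives\cite{agd,giuliani}
\begin{equation}
\frac1{m^\ast}=1-\sum_j\rho_j\int_{-\pi}^{\pi}\frac{d\theta}{(2\pi)^2}
\cos\theta\,f_{ij}(\theta).
\label{eq:landau}
\end{equation}
Microscopically $f_{ij}=Z_iZ_j\Gamma^\omega_{ij}$. Here $Z$ is the
quasiparticle weight, and $\Gamma^\omega$ is the forward-scattering vertex with
the momentum transfer sent to zero before the energy transfer and the
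macroscopic Coulomb line removed. For $j=i$ we write
\begin{gather}
{\bf Q}={\bf k}'-{\bf k},\qquad \beta=\theta/2,\qquad s=\sin\beta=Q/2,
\nonumber\\
\lambda={\rm artanh}\,s=\int_0^\beta\frac{d\chi}{\cos\chi},
\end{gather}
with $0<\theta<\pi$.

\subsection{Screened interaction}

We work at imaginary frequency and at fixed Fermi radii, with propagators
$G_j({\bf p},\omega)=[i\omega-(p^2-\rho_j^2)/2]^{-1}$. Summing the ring
diagrams gives
\begin{equation}
W(q,\omega)=\frac{2\pi\alpha}{q+\alpha\sum_jp_j(q,\omega)},
\end{equation}
where $p_j$ is the normalized Lindhard function.\cite{stern} It satisfies
$0\le p_j\le1$, $1-p_j=O(|\omega|/q)$ for $q\ll1$, and
\begin{equation}
p_j(q,0)=1-\Theta(q-2\rho_j)\sqrt{1-4\rho_j^2/q^2}.
\label{eq:lindhard}
\end{equation}
The Thomas-Fermi interaction is $w(q)=2\pi\alpha u(q)$, with
$u(q)=1/(q+\kappa)$.

\section{Perturbative calculations \label{sec:diagrams}}

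\subsection{Power counting}

Each diagram for $\Gamma^\omega$ arises by cutting one fermion line of a
self-energy diagram drawn with lines $W$. Suppose that the self-energy diagram
has $n$ such lines, and $l$ closed fermion loops not absorbed into $W$, with
$m_1,\dots,m_l\ge3$ vertices. It then has $b=n-l$ independent boson momenta,
and its open fermion line has $2n-\sum m_a-1$ propagators.

A ``hard'' line, with $q\sim1$, is $O(\alpha)$. A line with $q\sim\eta\ll1$ is
$O(\alpha/\eta)$. It suffices to consider $\eta\gtrsim\kappa$. Below this scale
$W$ saturates for $|\omega|\lesssim q$, and the plasmon range
$\omega\sim\sqrt{\kappa\eta}$ has the vanishing weight
$\int d^2q\,d\omega\,WG^2\sim\alpha\sqrt{\eta/\kappa}$.

There are two regions of small momentum, familiar from the theory of forward
scattering.\cite{mcd}

(i) In the \emph{soft} region, $\omega$ and both components of ${\bf q}$ are
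of order $\eta$. A boson integration gives $\eta^3$, a propagator $\eta^{-1}$,
and a closed loop at most $\eta^{2-m}$.

(ii) In the \emph{tangential} region, the component of ${\bf q}$ along the
Fermi circle is of order $\eta$, while $\omega$ and the normal component are
of order $\eta^2$. The three factors are now $\eta^5$, $\eta^{-2}$, and
$\eta^{5-2m}$. The Coulomb ladder of two electrons with nearly equal momenta
belongs to this region, because elsewhere its intermediate states are Pauli
blocked.

Multiplying the factors, we find that the self-energy scales as
\begin{equation}
\Sigma_{\rm soft}\sim\eta\,\alpha^b(\alpha/\eta)^l,\qquad
\Sigma_{\rm tang}\sim\eta^2\alpha^n.
\end{equation}

Cutting the open line and integrating over $\theta$ replaces a propagator by
delta functions of its frequency and its energy. This divides $\Sigma$ by the
energy scale of the region. The contribution to Eq.~(\ref{eq:landau}) is
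therefore
\begin{equation}
\alpha^b(\alpha/\eta)^l\ \ \mbox{(soft)},\qquad
\alpha^n\ \ \mbox{(tangential or hard)}.
\label{eq:count}
\end{equation}

Cuts of a closed loop are smaller. Summed with the weight in
Eq.~(\ref{eq:landau}), they give the derivative of the loop under a rigid
displacement of its Fermi sea along ${\bf k}$. By Galilean invariance this
only Doppler shifts the frequencies entering the loop. It acts as
$i({\bf k}\cdot{\bf q})\partial_\omega$, which is of order unity in both
regions, so there is no division by an energy. If the loop is a bubble inside
$W$, the resulting change of $W$ is $O(W\kappa/\eta)$. Hence every closed-loop
cut is at most of order $\alpha^{b+1}$.

When momenta of different sizes occur, we integrate over the largest first.
The remaining lines see the resulting subdiagram either as a correction to a
propagator, vertex, or polarization, of relative order $\alpha$ per boson
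momentum, or as an effective interaction less singular than $W$. Each boson
momentum thus still costs a factor $\alpha$, and the sums over scales produce
only logarithms.

To accuracy $\Ot(\alpha^3)$ we therefore need both kinds of cut for $b=1$, and
the open-line cuts for $b=2$.

\subsection{Diagrams with one boson momentum}

The cuts with $b=1$ give the interaction function of the random-phase
approximation.\cite{rice} With $\int_q=\int d^2q\,d\omega/(2\pi)^3$, and with
$k$, $k'$ at zero frequency, they are
\begin{align}
f^{\rm s}_{ij}={}&-\delta_{ij}W(Q,0),\label{eq:fs}\\
f^{\rm d}_{ij}={}&-\frac12\int_qW(q,\omega)^2\,[G_i(k+q)+G_i(k-q)]\nonumber\\
&\qquad\times[G_j(k'+q)+G_j(k'-q)].\label{eq:fd}
\end{align}

\subsection{Correction to the screening}

The open-line cuts with $b=2$ and $l\ge1$ all contain an exchanged line
$W(Q,0)$. Either one end of this line is dressed by a fermion triangle, or its
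polarization is corrected by a four-vertex loop or by two triangles.

Neumayr and Metzner\cite{nm} showed that a loop with $m\ge3$ density vertices,
summed over the orderings of its vertices, stays finite when generic momenta
and frequencies are scaled to zero. This gains at least a factor $\eta$ per
loop in the soft region. All the estimates in Eq.~(\ref{eq:count}) then become
$\alpha^n$, with $n\ge3$.

There remains the case of one small and one hard boson momentum. The small one
costs $\alpha$, so a contribution of order $\alpha^2$ can contain only one hard
line. This happens only for the four-vertex loop, with $Q\sim\kappa$ and a
hard internal line. That loop is the first-order static polarization at long
wavelength, which the compressibility sum rule fixes.\cite{giuliani} In atomic
units the Hartree-Fock chemical potential is $k_j^2/2-2k_j/\pi$, so $p_j$
becomes $1+2/(\pi k_j)$. The net effect is the replacement
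\begin{equation}
\kappa\to\kappa\,(1+2\bar\alpha/\pi)
\label{eq:kappa}
\end{equation}
in Eq.~(\ref{eq:fs}). Corrections to the loop of relative order $Q+\kappa$
contribute $\alpha^3\int d\theta\,u(Q)=\Ot(\alpha^3)$.

\subsection{Second-order exchange}

The terms with $b=2$ and $l=0$ occur only for $j=i$. Put $G=G_i(k+q)$,
$G'=G_i(k'+q)$, and $\bar G=G_i(k'-q)$. The two factors $Z$ multiply
Eq.~(\ref{eq:fs}) by $1+\int_qW(G^2+G'^2)$. The two vertex corrections
multiply it by $1-2\int_qWGG'$. The ladder and crossed exchange diagrams add
$\int_qW(q)W(Q-q)(G\bar G+G^2)$. Symmetrizing this last integral under
$q\to Q-q$, which interchanges $G$ and $\bar G$, we obtain
\begin{align}
f^{\rm x}={}&-W(Q,0)\int_qW(q)\,(G-G')^2\nonumber\\
&+\frac12\int_qW(q)W(Q-q)\,(G+\bar G)^2.
\label{eq:fx}
\end{align}
Squared propagators are taken in the limit that defines $\Gamma^\omega$, so
that $\int d\omega\,G^2=0$.

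We now show that $W$ may be replaced by $w$ in Eq.~(\ref{eq:fx}). For
$\eta\ll1$ we have
\[
(W-w)/w\lesssim(\kappa/\eta)\min(1,|\omega|/\eta).
\]
The relative error is thus $O(\kappa)$ in the tangential region, as it is for
hard lines.

In the soft region the relative error is $O(\kappa/\eta)$, but there the
leading integrand cancels. For linearized dispersion
$G=(i\omega-{\bf k}\cdot{\bf q})^{-1}$ and $\bar G=-G'$, and $G-G'$ is of
relative order $Q$. If $Q\lesssim\eta$, both brackets in Eq.~(\ref{eq:fx})
vanish at leading order. If $Q\gg\eta$, the second integral has two equal soft
parts, at small $q$ and at small $Q-q$, and together they cancel the first
integral. What remains comes from the band curvature, of relative order at
most $\eta$, and from $W(Q-q)-W(Q,0)$, of relative order $(\eta/Q)Q^2$. The
error in $1/m^\ast$ is therefore at most $\alpha^2(\kappa/\eta)\eta$ per
scale, which sums to $\Ot(\alpha^3)$.

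With static lines the frequency integrals are elementary. Writing
$n_{\bf p}=\Theta(1-p)$,
\begin{align*}
\int\frac{d\omega}{2\pi}GG'&=
-\frac{n_{{\bf k}+{\bf q}}-n_{{\bf k}'+{\bf q}}}{{\bf Q}\cdot{\bf q}},\\
\int\frac{d\omega}{2\pi}G\bar G&=
\frac{1-n_{{\bf k}+{\bf q}}-n_{{\bf k}'-{\bf q}}}
{{\bf q}\cdot({\bf q}-{\bf Q})}.
\end{align*}
In each line the two occupation numbers contribute equally by symmetry. With
$r=|{\bf p}-{\bf k}|$ and $r'=|{\bf p}-{\bf k}'|$ we arrive at
\begin{align}
f^{\rm x}&=-\alpha^2\,[B+4u(Q)V],\label{eq:BV}\\
B&=\PV d^2p\,\frac{u(r)u(r')(2n_{\bf p}-1)}
{({\bf p}-{\bf k})\cdot({\bf p}-{\bf k}')},\\
V&=\PV d^2p\,\frac{u(r)\,n_{\bf p}}{{\bf Q}\cdot({\bf p}-{\bf k})},
\end{align}
where P denotes a principal value.

\section{Results \label{sec:results}}

\subsection{Contributions to the inverse mass}

We write
$1/m^\ast=1+\Delta_{\rm s}+\Delta_{\rm p}+\Delta_{\rm d}+\Delta_{\rm x}$. The
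four terms come from Eqs.~(\ref{eq:fs}), (\ref{eq:kappa}), (\ref{eq:fd}), and
(\ref{eq:BV}). Each is given below up to $\Ot(\alpha^3)$.

\subsubsection{Screened exchange}

The elementary integral
\[
\int_0^\pi u(Q)\,d\theta=\frac{{\rm arcosh}(2/\kappa)}{\sqrt{1-\kappa^2/4}}
=L+\Ot(\kappa^2)
\]
and the identity $\cos\theta=1-\kappa^2/2-(Q+\kappa)(Q-\kappa)/2$ give
\begin{equation}
I\equiv\int_0^\pi u(Q)\cos\theta\,d\theta
=L-2+\frac{\pi\kappa}2+\Ot(\kappa^2).
\label{eq:I}
\end{equation}
The Thomas-Fermi part of Eq.~(\ref{eq:fs}) contributes $\alpha I/\pi$.

By Eq.~(\ref{eq:lindhard}), a species with $\rho<1$ adds
$2\pi\alpha^2(1-p_j)/Q^2$ to $W(Q,0)$ for $Q>2\rho$. With $t=s^2$, its
contribution is
\[
\frac{\alpha^2}{4\pi}\int_{\rho^2}^1dt\,\frac{1-2t}{t^2}
\sqrt{\frac{t-\rho^2}{1-t}}
=\alpha^2\left[\frac{1-\rho^2}{8\rho}-\frac{1-\rho}2\right].
\]
Therefore
\begin{equation}
\Delta_{\rm s}=\frac\alpha\pi(L-2)+\frac{g\alpha^2}2
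+\alpha^2\!\sum_{\rho_j<1}\!\frac{(1-\rho_j)(1-3\rho_j)}{8\rho_j}.
\label{eq:Ds}
\end{equation}
The replacement (\ref{eq:kappa}) lowers $L$ by $2\bar\alpha/\pi$, so
\begin{equation}
\Delta_{\rm p}=-2\alpha\bar\alpha/\pi^2.
\label{eq:Dp}
\end{equation}

\subsubsection{Direct term}

In Eq.~(\ref{eq:fd}), let $\phi$ and $\phi'$ be the angles of ${\bf k}$ and
${\bf k}'$ measured from ${\bf q}$. The brackets are even in these angles, so
$\cos\theta$ can be replaced by $\cos\phi\cos\phi'$. Put $z=q/2$,
$\nu=\omega/q$, and
\[
R_\rho={\rm Im}\,\frac{z+i\nu}{\sqrt{(z+i\nu)^2-\rho^2}},
\]
where the root behaves as $z+i\nu$ at infinity. Then
\[
\int_0^{2\pi}\!\!d\phi'\,\rho_j\cos\phi'\,[G_j(k'+q)+G_j(k'-q)]
=-\frac{4\pi i}qR_{\rho_j},
\]
and Eq.~(\ref{eq:landau}) gives
\begin{equation}
\Delta_{\rm d}=-\frac1{\pi^3}\sum_j\int_0^\infty\!\!dz\int_0^\infty\!\!d\nu\,
W^2R_1R_{\rho_j}.
\end{equation}

At small $z$ we have $R_\rho\simeq-z\rho^2(\nu^2+\rho^2)^{-3/2}$, so the
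integral converges even with the bare interaction $\pi\alpha/z$. Using the bare
interaction changes $W^2$ by at most $(\pi\alpha/z)^2\min(1,\kappa/z)$, and
hence changes $\Delta_{\rm d}$ by $\Ot(\alpha^3)$. Thus
$\Delta_{\rm d}=-(\alpha^2/\pi)\sum_jS(\rho_j)$, where
$S(\rho)=\iint dz\,d\nu\,R_1R_\rho/z^2$.

The Laplace transform of the Bessel function $J_1$ gives
\[
R_\rho=-\rho\int_0^\infty dt\,e^{-\nu t}\sin(zt)J_1(\rho t).
\]
Integrating over $z$ and $\nu$, we find
\[
S(\rho)=\frac{\pi\rho}2\int_0^\infty\!\!dt\int_0^\infty\!\!dt'\,
J_1(t)J_1(\rho t')\frac{\min(t,t')}{t+t'}.
\]
Now set $t'=xt$ and use the closure relation
$\int_0^\infty tJ_1(t)J_1(\rho xt)\,dt=\delta(\rho x-1)$. The convergence factor
is supplied by starting the $\nu$ integral at $0^+$. We obtain
$S=(\pi/2)\min(1,\rho)/(1+\rho)$, and so
\begin{equation}
\Delta_{\rm d}=-\frac{\alpha^2}2\sum_j\frac{\min(1,\rho_j)}{1+\rho_j}.
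\label{eq:Dd}
\end{equation}

\subsubsection{Ladder integral}

To evaluate $B$, regard the momenta as complex numbers and introduce bipolar
coordinates by $(p-k)/(p-k')=e^{\tau+i\chi}$. Then
$d^2p=(rr'/Q)^2d\tau\,d\chi$, and the denominator of $B$ is $rr'\cos\chi$. With
a suitable orientation the Fermi disk is the strip $\beta<\chi<\pi+\beta$.

The weight
\[
rr'u(r)u(r')=(1+\kappa/r)^{-1}(1+\kappa/r')^{-1}
\]
is even in $\chi$. The occupied range $(\beta,\pi-\beta)$ therefore cancels the
empty range $(\beta-\pi,-\beta)$, which removes the principal value. The curves
labeled $\chi$ and $\chi+\pi$ together form a circle through ${\bf k}$ and
${\bf k}'$, with arc length $d\ell=rr'd\tau/Q$. Hence, exactly,
\begin{equation}
B=-\frac1s\int_0^\beta\frac{C_\chi\,d\chi}{\cos\chi},\qquad
C_\chi=\oint d\ell\,u(r)u(r').
\end{equation}

The integral $C_\chi$ hardly depends on $\chi$. Both
$Q/r'=|1-e^{\tau+i\chi}|$ and $Q/r=|1-e^{-\tau-i\chi}|$ have $\chi$ derivatives
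of modulus at most 1. It follows that $|\partial_\chi\ln C_\chi|\le\kappa/s$.
Since $\beta/s\le\pi/2$, all the $C_\chi$ with $0\le\chi\le\beta$ agree to
within a factor $e^{\pm\pi\kappa/2}$, uniformly in $\theta$. We may therefore
write
\begin{equation}
B=-\left[C_\beta+\left(\frac\lambda s-1\right)C_0\right][1+O(\kappa)].
\label{eq:B}
\end{equation}

The circle $\chi=\beta$ is the Fermi circle, so $C_\beta$ is the angular
convolution of $u$ with itself. The convolution theorem gives
\begin{equation}
\int_0^\pi C_\beta\cos\theta\,d\theta=2I^2.
\label{eq:conv}
\end{equation}
The circle $\chi=0$ is a straight line, on which
\begin{equation}
C_0=2\left(\frac1Q+\frac1{Q+2\kappa}\right)\ln\left(1+\frac Q\kappa\right).
\label{eq:C0}
\end{equation}

\subsubsection{Vertex integral}

To evaluate $V$, use polar coordinates about ${\bf k}$, with the angle $\phi$
measured from the inward normal. The Fermi disk is $r<2\cos\phi$, and the
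denominator is $Qr\sin(\phi+\beta)$. Integrating over $r$, symmetrizing in
$\phi$, and putting $x=\sin\phi$, we get
\[
V=\frac1{2s}\PV_{-1}^1\frac{dx}{s-x}
\ln\left(1+\frac{2\sqrt{1-x^2}}\kappa\right).
\]
The logarithm equals $L-h(x)+e(x)$, where
\[
h=\ln\frac2{\sqrt{1-x^2}},\qquad
e=\ln\left(1+\frac\kappa{2\sqrt{1-x^2}}\right).
\]

The term $e$ can be dropped. Its integral is $O(\kappa)$, as are $e$ and its
derivatives away from $x=\pm1$. Being even, it changes $V$ by $O(\kappa)$ for
$s\le1/2$. For $s>1/2$, doing the $\beta$ integral first shows that it changes
$\int uV\cos\theta\,d\theta$ by $O(\kappa)$. Thus
\begin{equation}
V=\frac{L\lambda-\Phi}s,\qquad
\Phi=\frac12\PV_{-1}^1\frac{h(x)\,dx}{s-x}.
\label{eq:V}
\end{equation}

We need two properties of $\Phi$. First, use the identity
\[
(1-s^2)\,\partial_s\frac1{s-x}=1-\partial_x\frac{1-x^2}{s-x}
\]
and integrate by parts. Since $(1-x^2)h'=x$ and $\int_0^1h\,dx=1$, this gives
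$(1-s^2)\,d\Phi/ds=s\lambda$. Equivalently,
\begin{equation}
d\Phi/d\beta=\lambda\tan\beta,\qquad\Phi(0)=0.
\label{eq:Phi1}
\end{equation}

Second, write $\Phi={\rm P}\!\int_0^1dx\,sh/(s^2-x^2)$ and use
\[
\PV_0^{\pi/2}\frac{s\,d\beta}{s^2-x^2}
=\frac{{\rm artanh}\sqrt{1-x^2}}{\sqrt{1-x^2}}.
\]
Substituting $x=\cos\beta$ in the remaining integral gives
\begin{equation}
\int_0^{\pi/2}\Phi\,d\beta=\int_0^{\pi/2}\lambda\ln\frac2s\,d\beta.
\label{eq:Phi2}
\end{equation}

\subsubsection{Sum of the second-order exchange terms}

By Eqs.~(\ref{eq:landau}) and (\ref{eq:BV}),
$\Delta_{\rm x}=\alpha^2X/(2\pi^2)$ with
$X=\int_0^\pi(B+4uV)\cos\theta\,d\theta$. Up to $\Ot(\kappa)$,
Eqs.~(\ref{eq:B}) and (\ref{eq:conv}) give
\begin{align*}
X={}&4LI-2I^2\\
&+\int_0^\pi\left[4u(V-L)-\left(\frac\lambda s-1\right)C_0\right]
\cos\theta\,d\theta.
\end{align*}
Both $V-L$ and $\lambda/s-1$ vanish as $s^2$ at small angles. In the last
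integral we may therefore put $u=1/(2s)$ and $C_0=(2/s)[L-\ln(2/s)]$, with
error $\Ot(\kappa)$. The terms in $L$ cancel there, leaving
\begin{equation}
X=2L^2-8+4\int_0^{\pi/2}\left(\frac1{s^2}-2\right)y\,d\beta,
\end{equation}
where $y=(\lambda-s)\ln(2/s)-\Phi$.

Equation~(\ref{eq:Phi2}) and $\int_0^{\pi/2}s\ln(2/s)\,d\beta=1$ give
$\int y\,d\beta=-1$. Equation~(\ref{eq:Phi1}) gives
\[
\cot\beta\,\frac{dy}{d\beta}=s\ln\frac2s-s+\frac d{d\beta}(\lambda\cot\beta).
\]
Integration by parts, with no boundary terms, then yields
$\int y\,s^{-2}d\beta=1-1-1=-1$. Hence $X=2L^2-4$ and
\begin{equation}
\Delta_{\rm x}=\frac{\alpha^2}{\pi^2}(L^2-2).
\label{eq:Dx}
\end{equation}

\subsection{Quasiparticle effective mass}

\subsubsection{Expansion at arbitrary polarization}

We add Eqs.~(\ref{eq:Ds}), (\ref{eq:Dp}), (\ref{eq:Dd}), and (\ref{eq:Dx}) and
invert the series. The $L^2$ term of $\Delta_{\rm x}$ cancels against the square
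of the first-order term. The result is
\begin{equation}
\boxed{
\begin{aligned}
m^\ast={}&1-\frac\alpha\pi(L-2)-\frac{\alpha^2}{\pi^2}(4L-6)
+\frac{2\alpha\bar\alpha}{\pi^2}\\
&-\alpha^2\sum_jc(\rho_j)+\Ot(\alpha^3),
\end{aligned}}
\label{eq:main}
\end{equation}
where the sum includes $j=i$ and
\begin{equation}
c(\rho)=\begin{cases}
\dfrac1{2(1+\rho)}+\dfrac{(1-\rho)(1-3\rho)}{8\rho},&\rho\le1,\\[2ex]
\dfrac\rho{2(1+\rho)},&\rho\ge1.
\end{cases}
\end{equation}
The kinks of $\Delta_{\rm s}$ and $\Delta_{\rm d}$ at $\rho=1$ cancel, with
$c(1)=1/4$ and $c'(1)=1/8$ from both sides. The masses thus have no cusp at
$\zeta=0$ at this order. Every occupied species must be dense, so the expansion
is not uniform as $\zeta\to1$; full polarization is the separate case $g=1$.

For $g$ equally populated species, Eq.~(\ref{eq:main}) reduces to
\begin{equation}
m^\ast=1-\frac\alpha\pi\left(1+\frac{4\alpha}\pi\right)(L-2)
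-\frac{g\alpha^2}4+\Ot(\alpha^3).
\end{equation}
In particular, up to $\Ot(r_s^3)$,
\begin{align}
m^\ast_{\rm para}={}&1+\left(\frac{r_s}{\sqrt2\,\pi}+\frac{2r_s^2}{\pi^2}\right)
\left(\ln\frac{r_s}{2\sqrt2}+2\right)-\frac{r_s^2}4,\label{eq:para}\\
m^\ast_{\rm ferro}={}&1+\left(\frac{r_s}{2\pi}+\frac{r_s^2}{\pi^2}\right)
\left(\ln\frac{r_s}8+2\right)-\frac{r_s^2}{16}.\label{eq:ferro}
\end{align}
The first-order part of Eq.~(\ref{eq:para}) is Eq.~(\ref{eq:janak}).

\subsubsection{Sum-rule checks}

We make three checks against results that were not used above. The first two
rest on the Fermi-liquid identity for the chemical potential $\mu_i$ (in atomic
units),
\begin{equation}
\frac1{k_i}\frac{\partial\mu_i}{\partial k_i}
=\frac1{m^\ast}+\int_{-\pi}^\pi\frac{d\theta}{(2\pi)^2}f_{ii}(\theta).
\label{eq:comp}
\end{equation}
Exchange terms enter its right-hand side with the weight $1-\cos\theta=2s^2$.

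\emph{Second-order exchange energy.} This energy per electron is independent
of the density,\cite{isihara} so $f^{\rm x}$ must not contribute to
Eq.~(\ref{eq:comp}) at order $\alpha^2$. At fixed angle,
Eqs.~(\ref{eq:B}), (\ref{eq:C0}), and (\ref{eq:V}) give
\[
f^{\rm x}\to-\frac{2\alpha^2}{s^2}\left(\lambda\ln\frac2s-\Phi\right).
\]
Its integral with weight $s^2$ vanishes by Eq.~(\ref{eq:Phi2}), as required.

\emph{Opposite-spin energy.} Loos and Gill\cite{loos} found the second-order
direct energy at any $\zeta$. For $k_\uparrow\ge k_\downarrow$, the
opposite-spin part of their Eq.~(29) corresponds to the energy per unit area
\begin{align*}
\frac1{8\pi}\Big[&(2\ln2-1)k_\downarrow^2-k_\uparrow k_\downarrow
+k_\uparrow^2\ln(1+k_\downarrow/k_\uparrow)\\
&-k_\downarrow^2\ln(1+k_\uparrow/k_\downarrow)\Big].
\end{align*}
Its contribution to $\mu_i$ is $\frac12[\ln(1+\rho)-\rho]$ for $\rho<1$, and a
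constant minus $\frac12\ln(1+\rho)$ for $\rho>1$. The left-hand side of
Eq.~(\ref{eq:comp}) therefore contains
\[
\frac{\alpha^2}2\min(1,\rho)\,\frac\rho{1+\rho}.
\]
On the right-hand side, the opposite-spin bubble in $f^{\rm s}$ gives
$(\alpha^2/2\pi)\int_0^\pi p_j\,d\theta=(\alpha^2/2)\min(1,\rho)$. Adding the
corresponding term of Eq.~(\ref{eq:Dd}) reproduces the left-hand side for
every $\rho$.

\emph{Forward scattering.} The third check probes $Q\lesssim\kappa$, where the
cancellations of Sec.~\ref{sec:diagrams} matter. Take $g=1$ and write
$F(\theta)=m^\ast f/(2\pi)=\sum_mF_me^{im\theta}$. For a charged liquid the
Pauli principle requires\cite{brinkman}
\[
1+\sum_{m\ne0}\frac{F_m}{1+F_m}=0.
\]
At leading order $F=-\alpha u$, so $F_0=-\alpha L/\pi$ and
$\sum_mF_m^2=\alpha/\pi$. Through order $\alpha$, the sum rule thus demands
\begin{equation}
F(\theta\to0)=-1-\alpha(L-1)/\pi.
\label{eq:forward}
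\end{equation}

In our calculation $B\to-2/\kappa$ and $V\to L$ as $\theta\to0$. The ladder and
crossed parts of $f^{\rm d}$ tend to $\mp2\alpha^2/\kappa$ and cancel. Including
Eq.~(\ref{eq:kappa}), we have
\[
\frac{f(\theta\to0)}{2\pi}
=-1+\frac{2\alpha}\pi+\frac\alpha\pi-\frac{2\alpha L}\pi.
\]
Multiplication by $m^\ast=1-\alpha(L-2)/\pi$ gives Eq.~(\ref{eq:forward}).

\subsubsection{Effective mass as a function of density}

Table~\ref{table:mass} lists values of Eqs.~(\ref{eq:para}) and
(\ref{eq:ferro}). The new terms matter even at high density. At $r_s=0.2$ they
increase the paramagnetic mass shift by about one half.

\begin{table}
\caption{Effective mass from Eqs.~(\ref{eq:para}) and (\ref{eq:ferro}),
truncated at first and at second order. The row $r_s=1$ lies outside the
controlled range $\kappa\ll1$. \label{table:mass}}
\begin{tabular}{ccccc}
\hline\hline
&\multicolumn{2}{c}{Paramagnetic}&\multicolumn{2}{c}{Ferromagnetic}\\
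$r_s$&First&Second&First&Second\\
\hline
0.05&0.977&0.975&0.976&0.975\\
0.1&0.970&0.965&0.962&0.959\\
0.2&0.971&0.956&0.946&0.937\\
1&1.22&1.16&0.99&0.92\\
\hline\hline
\end{tabular}
\end{table}

The on-shell $GW$ approximation with random-phase
screening\cite{rice,asgari,zhang} keeps only $\Delta_{\rm s}+\Delta_{\rm d}$. For
equally populated species its leading error is therefore
\begin{equation}
\frac1{m^\ast}-\frac1{m^\ast_{GW}}=\frac{\alpha^2}{\pi^2}(L^2-4).
\end{equation}
Consequently $m^\ast_{GW}$ contains a spurious term $\alpha^2L^2/\pi^2$. Solving
the Dyson equation multiplies $1/m^\ast_{GW}-1$ by
$Z=1+O(\alpha)$,\cite{saraga} which does not remove this term.

At $r_s=1$, Drummond and Needs\cite{dn} report $m^\ast=0.955(2)$ for the
paramagnetic HEG and $0.851(5)$ for the ferromagnetic HEG\@. For the
paramagnetic HEG, Holzmann \textit{et al.}\cite{holzmann}\ find $1.26(7)$, while
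Azadi \textit{et al.}\cite{azadi}\ find a value close to 1. Since
$\kappa=\sqrt2$ there, our expansion cannot decide between these values.

The expansion does provide a benchmark for simulations at smaller $r_s$, with
two conditions. First, the cell must resolve the screening wavevector, which
requires $N\gg4\pi/(gr_s)^2$. Second, the slope of the band must be measured
within about $\kappa$ of the Fermi circle. The first-order shift of the band is
bounded, so a polynomial of fixed degree fitted over a fixed range of $k/k_F$,
as in Ref.~\onlinecite{dn}, has slope $1+O(\alpha)$. As $r_s\to0$ such a fit
misses the term $\alpha L/\pi$, even at $N=\infty$. Hou \textit{et
al.}\cite{hou}\ have raised a related concern about whole-band fits in three
dimensions.

\section{Conclusions \label{sec:conclusions}}

We have carried the high-density expansion of the quasiparticle effective mass
of the 2D HEG one full order beyond Eq.~(\ref{eq:janak}), in closed form and
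for any spin polarization. At this order, dynamical screening at long
wavelengths cancels between the quasiparticle weight and the vertex
corrections. The remaining vertex corrections remove the $r_s^2\ln^2r_s$ term
of the $GW$ mass and change the coefficients of $r_s^2\ln r_s$ and $r_s^2$.
Equation~(\ref{eq:main}) involves no trial wave function, band fit, or
finite-size extrapolation, and it constrains both simulations and
parameterizations of $m^\ast(r_s,\zeta)$. The mass at intermediate and low
densities remains a numerical problem.

\begin{thebibliography}{99}

\bibitem{agd} A.~A. Abrikosov, L.~P. Gorkov, and I.~E. Dzyaloshinski,
\textit{Methods of Quantum Field Theory in Statistical Physics}
(Prentice-Hall, Englewood Cliffs, 1963).

\bibitem{giuliani} G.~F. Giuliani and G. Vignale, \textit{Quantum Theory of the
Electron Liquid} (Cambridge University Press, Cambridge, 2005).

\bibitem{tan} Y.-W. Tan \textit{et al.}, Phys. Rev. Lett. \textbf{94}, 016405
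(2005).

\bibitem{padmanabhan} M. Padmanabhan \textit{et al.}, Phys. Rev. Lett.
\textbf{101}, 026402 (2008).

\bibitem{dn} N.~D. Drummond and R.~J. Needs, Phys. Rev. B \textbf{87}, 045131
(2013); arXiv:1208.6317.

\bibitem{kwon} Y. Kwon, D.~M. Ceperley, and R.~M. Martin, Phys. Rev. B
\textbf{50}, 1684 (1994).

\bibitem{holzmann} M. Holzmann, B. Bernu, V. Olevano, R.~M. Martin, and D.~M.
Ceperley, Phys. Rev. B \textbf{79}, 041308(R) (2009).

\bibitem{xie} H. Xie, L. Zhang, and L. Wang, SciPost Phys. \textbf{14}, 154
(2023).

\bibitem{azadi} S. Azadi, N.~D. Drummond, A. Principi, R.~V. Belosludov, and
M.~S. Bahramy, arXiv:2505.05879.

\bibitem{gellmann} M. Gell-Mann, Phys. Rev. \textbf{106}, 369 (1957).

\bibitem{janak} J.~F. Janak, Phys. Rev. \textbf{178}, 1416 (1969).

\bibitem{saraga} D.~S. Saraga and D. Loss, Phys. Rev. B \textbf{72}, 195319
(2005); arXiv:cond-mat/0504661, Eqs.~(14) and (15). Their $r_s$ is our
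$\alpha$.

\bibitem{stern} F. Stern, Phys. Rev. Lett. \textbf{18}, 546 (1967).

\bibitem{mcd} W. Metzner, C. Castellani, and C. Di Castro, Adv. Phys.
\textbf{47}, 317 (1998).

\bibitem{rice} T.~M. Rice, Ann. Phys. (N.Y.) \textbf{31}, 100 (1965).

\bibitem{nm} A. Neumayr and W. Metzner, Phys. Rev. B \textbf{58}, 15449 (1998).

\bibitem{isihara} A. Isihara and L. Ioriatti, Phys. Rev. B \textbf{22}, 214
(1980).

\bibitem{loos} P.-F. Loos and P.~M.~W. Gill, Phys. Rev. B \textbf{83}, 233102
(2011); arXiv:1103.2379.

\bibitem{brinkman} W.~F. Brinkman, P.~M. Platzman, and T.~M. Rice, Phys. Rev.
\textbf{174}, 495 (1968). We use the 2D, single-species form of the sum rule.

\bibitem{asgari} R. Asgari, B. Davoudi, M. Polini, G.~F. Giuliani, M.~P. Tosi,
and G. Vignale, Phys. Rev. B \textbf{71}, 045323 (2005).

\bibitem{zhang} Y. Zhang and S. Das Sarma, Phys. Rev. Lett. \textbf{95}, 256603
(2005).

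\bibitem{hou} P. Hou \textit{et al.}, arXiv:2605.02294.

\end{thebibliography}

\end{document}
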